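\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\defn}[1]{\textit{\textbf{\boldmath #1}}}
\newcommand{\E}{\mathbb{E}}

\title{Contention Resolution without Collision Detection:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns players who arrive over time on a shared channel, each with one packet to send, and who cannot tell a collision from silence. Bender, Kopelowitz, Kuszmaul, and Pettie (STOC 2020) proved that such players can achieve constant throughput with high probability against an adaptive adversary, using an average of $O(\log^2 n)$ broadcast attempts each.

We give a short, self-contained proof of both guarantees, in the same model, using a variant of their protocol. The proof bounds the success probability of one slot at a time, and its only concentration tool is a Chernoff bound. It applies even when the adversary sees all past coin flips.
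\end{abstract}

\section{Introduction}

Contention resolution asks a changing group of players to take turns on a resource that serves one player at a time. When an attempt to coordinate fails, the players would like to know whether too many of them tried or too few. Bender, Kopelowitz, Kuszmaul, and Pettie~\cite{BKKP} showed that they can do without this information. The purpose of this paper is to simplify the proof of that theorem.

\paragraph{The channel and the problem.}
Time consists of slots $1,2,\ldots$. At the start of each slot, an adversary injects any finite number of players. Each player in the system then either broadcasts or stays silent. The slot is a \defn{success} if exactly one player broadcasts, and that player leaves at once. The other players present learn one bit, namely whether the slot was a success. Players have no identifiers, no global clock, and no estimate of their number. Packets carry no information that the protocol may use.

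The adversary is adaptive. We let it see everything that happened in earlier slots, including the players' coin flips; in~\cite{BKKP} it sees only who succeeded and when. The \defn{history} of a slot is everything that precedes the coin flips of that slot, including its arrivals.

\paragraph{Metrics.}
A slot is \defn{active} if some player is present in it. Let $n_t$ be the number of arrivals in the first $t$ slots. The \defn{(implicit) throughput} at time $t$ is $n_t$ divided by the number of active slots among the first $t$. The \defn{energy} is the total number of broadcast attempts.

\paragraph{Existing proofs.}
The throughput proof in~\cite{BKKP} has ten lemmas and seven claims. It first shows that backoff produces a success against an oblivious adversary, treating sparse and dense arrivals separately and using McDiarmid's inequality. It extends this to backoff running alongside a ``balanced'' protocol. It then applies these results to the gaps between the successes of a batch, to the end of a batch, and to the periods with no batch. Chen, Jiang, and Zheng~\cite{CJZ} generalize the theorem to channels with adversarial jamming. They use the same framework, again with first-success lemmas proved by cases and McDiarmid's inequality. We know of no other proof in this model.

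\paragraph{Our results.}
For any desired constant $d$, we give a protocol with the following guarantee. With probability $1-O(n^{-d})$, as long as at most $n$ players have arrived, there have been $O(n)$ active slots (Theorem~\ref{thm:throughput}) and $O(n\log^2 n)$ broadcast attempts (Theorem~\ref{thm:energy}). The players do not know $n$, and the stream of arrivals may be infinite. These are the guarantees of~\cite{BKKP}, and we also recover their corollary on when players leave.

The contribution is the analysis. The protocol is that of~\cite{BKKP} with three changes: backoff uses independent coins, new players back off in every slot, and a batch gets a small constant fraction of the slots instead of half. The three phases, the use of successes to synchronize, and the probabilistic jamming are all theirs. So is the last step of our proof, which sums a truncated cost over the batches. We make no new claim about their unmodified protocol.

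\paragraph{Additional related work.}
With collision detection, constant throughput was known earlier~\cite{BFGY,CJP}. Broadcasting at rate about $1/x$ on a data channel and $(\log x)/x$ on a control channel already appears in~\cite{BFGY}. Without collision detection, Foss, Hajek, and Turlikov~\cite{FHT} study stochastic arrivals. De Marco, Kowalski, and Stachowiak~\cite{DKSa} obtain linear latency when players may send control bits and stay after succeeding; see also~\cite{DKSb} for logarithmic energy. Backoff with independent coins is analyzed against adaptive adversaries by Jiang and Zheng~\cite{JZ}, who allow jamming, and by Cai et al.~\cite{Cai}, whose players learn only of their own successes. The bounds for adversarial arrivals in those two settings are superlinear.

\paragraph{Paper outline.}
Section~\ref{sec:overview} explains the ideas, Section~\ref{sec:protocol} defines the protocol, and Section~\ref{sec:prelims} proves two standard inequalities. Sections~\ref{sec:backoff} and~\ref{sec:first} determine when a batch ends. Sections~\ref{sec:throughput} and~\ref{sec:energy} prove the two theorems.

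\section{Technical Overview}\label{sec:overview}

The \defn{contention} of a slot is the sum of the players' broadcast probabilities. Suppose a batch of $m$ synchronized players broadcast with probability $1/\tau$ at time $\tau$. Their contention is constant around time $m$, so the batch should run for $\Theta(m)$ slots and then restart, taking in the players who arrived meanwhile. Following~\cite{BKKP}, the batch runs on a data channel and jams a control channel, and the first success on the control channel triggers the restart. New players do not know which channel is which, so they disturb the batch until they hear a success.

Three observations replace the earlier analysis of this scheme.

\paragraph{Bursts of arrivals can be paid for deterministically.}
Charge each player a large constant number $K$ of slots. In every slot that is not paid for, the $j$-th youngest player has age at least $Kj$. So $a$ players performing backoff have contention only a small multiple of $\log(a+1)$. This bound depends on the number of players present now, and it holds whatever the adversary does.

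\paragraph{A success is worth more when it is less likely.}
In such a slot, $a$ new players reduce the success probability of the batch from a constant to no less than $\Omega(1/\sqrt{a+1})$. But one success removes all $a$ of them from the data channel. We therefore give that success a reward of $\sqrt{a+1}$. Each of these slots earns a constant reward in expectation, while the rewards of the whole execution total at most $2n$. The gaps between successes never have to be analyzed.

\paragraph{A slow data channel keeps the players present.}
Since data slots are rare, few players can leave before the restart. Hence, if most slots so far have been paid for, then many players are still present, and the contention cannot be too small. This yields a single lower bound on the chance of a restart, valid whether the batch is large, small, finished, or absent.

\section{Protocol Components}\label{sec:protocol}

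Fix an integer $d\ge 2$ and set
\[
c=24(d+2),\qquad K=8c,\qquad P=5K.
\]
Constants hidden by $O(\cdot)$ depend only on $d$. Let $H_x=\sum_{j=1}^x 1/j$, with $H_0=0$. For $x\ge1$ we have $\ln x\le H_x\le 1+\ln x$, and $H_x/x$ is decreasing.

\subsection{The Main Protocol}

Each player keeps a \defn{phase} and a \defn{clock} $x$. In its first slot it is in phase 1 and $x=1$. In every slot it flips a fresh coin and broadcasts with the probability below, capped at $1/2$.

\begin{center}
\begin{tabular}{lccl}
\toprule
Phase & if $P\nmid x$ & if $P\mid x$ & Resets upon hearing\\
\midrule
1 (new) & $c/x$ & $c/x$ & any success\\
2 (waiting) & $c/x$ & $0$ & a success when $P\nmid x$\\
3 (batch) & $cH_x/x$ & $1/x$ & a success when $P\nmid x$\\
\bottomrule
\end{tabular}
\end{center}

A player that \defn{resets} moves up one phase (or stays in phase 3), and its clock is $1$ in the next slot. Otherwise its clock increases by one.

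\subsection{Epochs and Runs}

We partition the active slots into \defn{epochs}. An epoch begins at the first active slot that is not in an earlier epoch. Number its slots $\tau=1,2,\ldots$, and call $\tau$ a \defn{data slot} if $P\mid\tau$ and a \defn{control slot} otherwise. The epoch ends with the first success that either occurs in a control slot or empties the system. Its \defn{batch} consists of the phase-3 players in its first slot, and may be empty.

The resets of a player cut its lifetime into \defn{runs}. During each run, its clock counts $1,2,\ldots$.

\paragraph{Basic properties.}
\begin{enumerate}
\item In slot $\tau$ of an epoch, all clocks are at most $\tau$, and phase-2 clocks are congruent to $\tau$ modulo $P$. The phase-3 players are the remaining members of the batch, and their clocks equal $\tau$.
\item Each run lies within one epoch, and each player has at most two runs in an epoch.
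\item At most $\tau/P$ players leave during an epoch before its slot $\tau$.
\end{enumerate}

To see these, suppose all clocks are $1$ in the first slot of an epoch, as they are when the system was previously empty. A success that does not end the epoch is in a data slot, which gives Property 3. By induction on $\tau$, such a success resets only the phase-1 players, and they enter phase 2 with clock $1$ in a slot congruent to $1$ modulo $P$. This gives Property 1. A success in a control slot therefore resets everyone. This gives Property 2, and shows that the next epoch also begins with all clocks at $1$.

\section{Preliminaries}\label{sec:prelims}

We need two standard facts. The second is a Chernoff bound for adapted sequences, of the kind found in~\cite{Freedman}.

\begin{lemma}\label{lem:contention}
Given its history, a slot with contention $\lambda$ is a success with probability at least $\lambda e^{-2\lambda}$.
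\end{lemma}
\begin{proof}
The broadcast probabilities $p_i$ are at most $1/2$, so $1-p_i\ge e^{-2p_i}$. Hence $\sum_i p_i\prod_{j\ne i}(1-p_j)\ge\lambda e^{-2\lambda}$.
\end{proof}

\begin{lemma}\label{lem:chernoff}
Let $Y_1,Y_2,\ldots\in[0,\sqrt n]$ be adapted to a filtration $(\mathcal F_i)$, and let $\mu_i=\E[Y_i\mid\mathcal F_{i-1}]$. With probability at least $1-2e^{-\sqrt n}$, each of $\sum_i Y_i$ and $\sum_i\mu_i$ is at most twice the other plus $2n$.
\end{lemma}
\begin{proof}
On $[0,1]$ we have $e^y\le 1+2y$ and $e^{-y}\le 1-y/2$. So
\[
\exp\Big(\sum_{i\le j}\frac{Y_i-2\mu_i}{\sqrt n}\Big)
\qquad\text{and}\qquad
\exp\Big(\sum_{i\le j}\frac{\mu_i/2-Y_i}{\sqrt n}\Big)
\]
are nonnegative supermartingales that start at $1$. By Ville's maximal inequality, such a process ever reaches a value $z$ with probability at most $1/z$. Take $z=e^{\sqrt n}$.
\end{proof}

\section{Analyzing Backoff}\label{sec:backoff}

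Backoff causes high contention only when many clocks are small. The next lemma shows that this is rare. It is a discrete form of Riesz's rising sun lemma~\cite{Riesz}, and involves no probability.

\begin{definition}
A slot is \defn{calm} for a set $\mathcal R$ of runs if, among the runs of $\mathcal R$ in progress in that slot, the $j$-th smallest clock is at least $Kj$ for every $j$. Otherwise the slot is \defn{crowded} for $\mathcal R$. When no set is named, $\mathcal R$ is the set of all runs.
\end{definition}

\begin{lemma}\label{lem:calm}
At most $K|\mathcal R|$ slots are crowded for $\mathcal R$. In a slot that is calm for $\mathcal R$, any $a$ runs of $\mathcal R$ that are in phase 1 or 2 contribute at most $H_a/8$ to the contention.
\end{lemma}
\begin{proof}
Take the runs of $\mathcal R$ in any order. Let each mark the first $K$ unmarked slots from its own first slot onward, continuing past its end if necessary. We show that a slot $s$ that is never marked is calm. Every run that began by slot $s$ placed all its marks before $s$. If the $j$-th smallest clock in slot $s$ is $x$, then $j$ runs began in $[s-x+1,s]$. Their $Kj$ marks all lie in this interval, so $x\ge Kj$.

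For the second statement, the contribution is at most $\sum_{j=1}^a c/(Kj)=H_a/8$.
\end{proof}

\section{First Success on the Control Channel}\label{sec:first}

In this section we fix one epoch and condition on the history of its first slot. We show that the epoch is unlikely to be much longer than its number of runs, or shorter than the size of its batch. We begin with a single slot.

\begin{lemma}\label{lem:slot}
Suppose slot $\tau$ is the $i$-th calm control slot of the epoch. Given its history, it is a success with probability at least
\[
\frac{c}{6\,(i+2K\sqrt\tau)}.
\]
\end{lemma}
\begin{proof}
Let $N\ge1$ players be present. By Properties 2 and 3, at most $2(N+\tau/P)$ runs have begun in the epoch. Each of its slots so far is a calm control slot, a data slot, or crowded for these runs. By Lemma~\ref{lem:calm},
\[
\tau\le i+\frac{\tau}{P}+2K\Big(N+\frac{\tau}{P}\Big)\le i+2KN+\frac{\tau}{2},
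\]
and so $\tau\le 2(i+2K)N$.

Since the slot is calm and all clocks are at most $\tau$, we also have $\tau\ge KN$. In particular $c/\tau\le1/2$, so every player broadcasts with probability at least $c/\tau$. By Lemma~\ref{lem:calm} again, the contention $\lambda$ satisfies
\[
\frac{c}{2(i+2K)}\le\frac{cN}{\tau}\le\lambda\le\frac{H_N}{8}+N\cdot\frac{cH_\tau}{\tau}\le\frac{H_\tau}{4}.
\]
Now apply Lemma~\ref{lem:contention}. If $\lambda\le1/2$, the success probability is at least $\lambda/3\ge c/(6(i+2K))$. Otherwise it is at least $\frac12e^{-H_\tau/2}\ge 1/(4\sqrt\tau)\ge c/(12K\sqrt\tau)$. Either bound implies the lemma.
\end{proof}

\begin{lemma}\label{lem:long}
For every $t\ge1$, the probability that the epoch has at least $t$ slots and at most $t/(4K)$ runs is $O(t^{-c/12})$.
\end{lemma}
\begin{proof}
Let $A_i$ be the event that the epoch has at least $i$ calm control slots $\tau\le t$. In the event of the lemma, at most $t/4$ of the first $t$ slots are crowded and at most $t/4$ are data slots, so $A_{\lceil t/2\rceil}$ occurs.

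A success in the $i$-th calm control slot ends the epoch and so prevents $A_{i+1}$. With $b=2K\sqrt t$, Lemma~\ref{lem:slot} therefore gives $\Pr[A_{i+1}]\le\big(1-\frac{c}{6(i+b)}\big)\Pr[A_i]$. Hence
\[
\Pr[A_{\lceil t/2\rceil}]
\le\exp\Big(-\frac c6\sum_{1\le i<t/2}\frac1{i+b}\Big)
\le\Big(\frac{1+b}{t/2+b}\Big)^{c/6}=O(t^{-c/12}).\qedhere
\]
\end{proof}

The other direction is the jamming argument of~\cite{BKKP}.

\begin{lemma}\label{lem:short}
If the batch has size $m\ge1$, then the epoch has fewer than $m$ slots with probability $O(m^{-c/12})$.
\end{lemma}
\begin{proof}
We may assume that $m$ exceeds a large constant. In any slot $\tau<m$ of the epoch, at least $m-m/P\ge m/2+1$ members of the batch remain, so only a success in a control slot can end the epoch. In such a slot, each member broadcasts with probability at least $q=(c\ln m)/m$. A success requires all but at most one of them to be silent, which has probability at most $m(1-q)^{m/2}\le m^{1-c/2}$. Summing over $\tau<m$ gives at most $m^{2-c/2}\le m^{-c/12}$.
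\end{proof}

\section{Analyzing Throughput}\label{sec:throughput}

We can now prove the main theorem of~\cite{BKKP}, using the protocol of Section~\ref{sec:protocol}.

\begin{theorem}\label{thm:throughput}
There is a constant $C=C(d)$ such that, for every adversary and every $n\ge2$, the following holds with probability $1-O(n^{-d})$. For every $t$ with $n_t\le n$, at most $Cn$ of the first $t$ slots are active.
\end{theorem}

A union bound over $n\ge n_0$ shows that, with probability $1-O(n_0^{1-d})$, the throughput is at least $1/C$ at all times $t$ with $n_t\ge n_0$. As in~\cite{BKKP}, the theorem also bounds how long players stay.

\begin{corollary}\label{cor:smooth}
Say that slot $t$ is $k$-smooth if, whenever $k\le j\le t$, at most $j/(2C)$ players arrive in $(t-j,t]$. The probability that $t$ is $k$-smooth, and that some player who arrived by slot $t-k$ remains after slot $t$, is $O(k^{1-d})$.
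\end{corollary}

What remains is to bound the total size of the batches, since one player may join many of them. In an epoch with batch size $m$, call a data slot $\tau$ \defn{useful} if $m/2<\tau\le m$. An epoch that does not end early has about $m/(2P)$ useful slots, and we count these by the reward argument of Section~\ref{sec:overview}.

\begin{lemma}\label{lem:useful}
If the adversary injects at most $n$ players, then with probability at least $1-2e^{-\sqrt n}$ the whole execution has $O(n)$ useful slots.
\end{lemma}
\begin{proof}
There are at most $n$ phase-1 runs, so at most $Kn$ slots are crowded for them. Call a slot \defn{good} if it is useful and is calm for the phase-1 runs. This is determined by the history of the slot. It suffices to count the good slots.

Consider a good slot with $a$ players in phase 1. Between $m/2$ and $m$ members of the batch remain, by Property 3, so the batch contributes between $1/2$ and $2$ to the contention. Phase 2 contributes nothing, and phase 1 contributes at most $H_a/8$. By Lemma~\ref{lem:contention}, the slot is a success with probability at least
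\[
\tfrac12\,e^{-4-H_a/4}\ge\frac{1}{150\sqrt{a+1}}.
\]

Give the slot a reward of $\sqrt{a+1}\le\sqrt n$ if it is a success. Give reward $0$ to all slots that fail or are not good. Every good slot then has expected reward at least $1/150$, given its history.

A success takes all $a$ players out of phase 1 forever, and there are at most $n$ successes. Since $\sqrt{a+1}\le a+1$, the rewards always total at most $2n$. By Lemma~\ref{lem:chernoff}, with the stated probability the expected rewards total at most $6n$. In that case there are at most $900n$ good slots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:throughput}]
Discard all arrivals after the $n$-th. This does not change the execution up to any time $t$ with $n_t\le n$, so it suffices to bound the total number $T$ of active slots. Each epoch now has at most $2n$ runs, so it ends almost surely, by Lemma~\ref{lem:long} with $t\to\infty$. Each epoch ends with a success, so there are at most $n$ epochs.

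Let epoch $j$ have $L_j$ slots, $r_j$ runs, $u_j$ useful slots, and batch size $m_j\le r_j$. Define its \defn{penalty} by
\[
X_j=\begin{cases}
L_j&\text{if }L_j\ge 4Kr_j,\\
m_j&\text{if }L_j<m_j,\\
0&\text{otherwise, or if there is no epoch $j$.}
\end{cases}
\]
Given the earlier epochs, Lemmas~\ref{lem:long} and~\ref{lem:short} show that $\Pr[X_j=t]=O(t^{-c/12})=O(t^{-2d-4})$ for every $t\ge1$. So each penalty has conditional mean $O(1)$, and the probability that any of the $n$ penalties exceeds $\sqrt n$ is $O(n^{-d})$. Apply Lemma~\ref{lem:chernoff} to the variables $\min(X_j,\sqrt n)$. Together with Lemma~\ref{lem:useful}, it shows that with probability $1-O(n^{-d})$,
\[
\sum_j X_j=O(n)\qquad\text{and}\qquad\sum_j u_j=O(n).
\]

The rest is counting. If $L_j\ge m_j$ then $u_j\ge m_j/(2P)-1$, and otherwise $m_j=X_j$. Each player has at most one run in phase 1 and one in phase 2, and there are $\sum_j m_j$ runs in phase 3. The total number $R$ of runs therefore satisfies
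\begin{equation}\label{eq:runs}
R\le 2n+\sum_j m_j\le 2n+\sum_j\big(2P(u_j+1)+X_j\big)=O(n).
\end{equation}
Finally, $L_j\le 4Kr_j+X_j$ for every epoch, so
\begin{equation}\label{eq:time}
T=\sum_j L_j\le 4KR+\sum_j X_j=O(n).
\end{equation}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
We follow~\cite{BKKP}. Suppose the event occurs, and let $j$ be least such that the system is empty after slot $t-j$. Then $k<j\le t$, and the $j$ slots in $(t-j,t]$ are all active although they contain at most $j/(2C)$ arrivals. For fixed $j$, an empty system after slot $t-j$ starts a fresh execution. So Theorem~\ref{thm:throughput}, with $n=\lfloor j/(2C)\rfloor$, bounds the probability of this outcome by $O(j^{-d})$. Now sum over $j>k$.
\end{proof}

\section{Analyzing Energy Efficiency}\label{sec:energy}

The energy bound follows from the count of runs.

\begin{theorem}\label{thm:energy}
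For every adversary and every $n\ge2$, the following holds with probability $1-O(n^{-d})$. For every $t$ with $n_t\le n$, the first $t$ slots contain $O(n\log^2 n)$ broadcast attempts.
\end{theorem}
\begin{proof}
Again discard all arrivals after the $n$-th. A run lasts at most $T$ slots, so its broadcast probabilities sum to at most $\sum_{x\le T}cH_x/x\le cH_T^2$. By \eqref{eq:runs} and~\eqref{eq:time}, with probability $1-O(n^{-d})$ the broadcast probabilities of the whole execution sum to at most $cRH_T^2=O(n\log^2n)$. Apply Lemma~\ref{lem:chernoff} to the outcomes of the individual coin flips, ordered by slot and then by player.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Freedman}
D.~Freedman.
Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\emph{Ann. Probab.} 1(6), 910--925, 1973.
\end{thebibliography}

\end{document}
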